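\documentclass[letterpaper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\LL}{\mathbb L}
\newcommand{\TT}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\fb}{\mathfrak b}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\e}{\mathrm e}
\newcommand{\rd}{\mathrm d}
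\newcommand{\NW}{\mathrm{NW}_n}
\newcommand{\tod}{\stackrel{d}{\longrightarrow}}
\newcommand{\toP}{\stackrel{\P}{\longrightarrow}}

\begin{document}
\title[The Newman--Watts model with arbitrary weights]{Typical distances in the Newman--Watts small world with arbitrary edge weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Newman--Watts small world is a discrete torus with sparse random shortcuts. For a cycle with exponential edge weights, Komj\'athy and Vadon found the limit law of the distance between two typical vertices. We determine the asymptotic law of this distance for every weight distribution on $[0,\infty)$, in every dimension and for every range of the lattice edges. Its fluctuations are always tight. There are three regimes, according to whether the zero-weight edges are subcritical, critical or supercritical. In the first, distances are logarithmic, and for non-arithmetic weights we obtain a randomly shifted Gumbel limit together with an independent Gaussian limit for the hopcount. In the second, distances are at most doubly logarithmic, and we identify their growth and their fluctuations, whether or not the local limit explodes. In the third, they converge in total variation.
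\end{abstract}
\maketitle

\section{The model and main results}

\subsection{The Newman--Watts model}

Newman and Watts \cite{NW}, simplifying a construction of Watts and Strogatz \cite{WS}, produce a small world by adding random shortcuts to a periodic lattice. Fix integers $d,k\ge1$ and a constant $\rho>0$. Let $\LL$ be the graph on $\Z^d$ in which $x,y$ are adjacent if $1\le\|x-y\|_1\le k$. Let $\TT_n$ be its quotient modulo $\ell\Z^d$, which has $n=\ell^d$ vertices. The graph $\NW$ consists of the \emph{lattice edges} of $\TT_n$ and of \emph{shortcuts}: every other pair of vertices is joined independently with probability $\rho/n$.

Barbour and Reinert \cite{BR01,BR06,BR13} studied typical distances in discrete and continuous small worlds with deterministic edge lengths. Komj\'athy and Vadon \cite{KV} treated random weights, for $d=k=1$ and the exponential distribution, whose lack of memory drives their proof. In this paper we make no assumption on the weight distribution.

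\subsection{Main results}

Give the edges i.i.d.\ weights with an arbitrary law $F$ on $[0,\infty)$, and let $X\sim F$. Let $U,V$ be independent uniform vertices. We write $\cP_n$ for the least weight of a path from $U$ to $V$. The \emph{hopcount} $\cH_n$ is the least number of edges on a path of that weight. We abbreviate ``with probability tending to one'' to w.h.p.

\begin{theorem}[Tightness]\label{t:tight}
For every $d,k,\rho$ and $F$, the sequence $\cP_n-\operatorname{median}(\cP_n)$ is tight.
\end{theorem}

To describe the fluctuations we need the local limit $\cG$ of $\NW$. Start with a copy of $\LL$, whose origin $o$ is the root. Attach to each vertex a Poisson$(\rho)$ number of shortcuts, each leading to the origin of a new copy of $\LL$, and repeat this in every new copy. Give all edges i.i.d.\ weights with law $F$, and write $\cP(o,z)$ for the weighted distance. Put
\[
N(t)=\#\{z\in\cG:\cP(o,z)\le t\},\qquad \tau(M)=\inf\{t\ge0:N(t)\ge M\},
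\]
and $\tau(\infty)=\lim_{M\to\infty}\tau(M)$. Superscripts $U,V$ refer to two independent copies $\cG^U,\cG^V$.

Let $p_0=\P(X=0)$ and $\rho_0=\rho p_0$. Let $\cC$ be the cluster of the origin formed by the zero-weight edges of $\LL$. The regime is decided by
\[
m_0=\rho_0\,\E|\cC|\in[0,\infty].
\]
For instance, $m_0=\rho p_0(1+p_0)/(1-p_0)$ on the cycle, and $m_0=0$ if the weights are positive.

Suppose first that $m_0<1$. Let $D(x,y)$ and $h(x,y)$ be the weighted distance and the hopcount in $\LL$ alone, and set
\[
\chi(s)=\sum_{x\in\Z^d}\E\,\e^{-sD(0,x)},\qquad m(s)=\rho\,\chi(s)\,\E\,\e^{-sX}.
\]
By Lemma \ref{l:lattice} below, $m$ is finite on $(0,\infty)$. It decreases strictly from $\infty$ to $m_0$, so $m(\la)=1$ for exactly one $\la>0$. Taking $X$ independent of $D$, define the law $\nu$ of a pair $(\xi,\eta)$ by
\[
\E f(\xi,\eta)=\rho\sum_x\E\big[\e^{-\la(X+D(0,x))}f\big(X+D(0,x),\,1+h(0,x)\big)\big],
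\]
and put
\[
\mu=\E\xi,\qquad c_*=\log\frac{\chi(\la)}{\la\mu},\qquad
\gamma=\frac{\E\eta}{\la\mu},\qquad \beta=\frac{\operatorname{Var}(\eta-\xi\,\E\eta/\mu)}{\la\mu}.
\]
The term $x=0$ shows that $\beta>0$ unless $X$ is constant. Let $W>0$ be the mean-one martingale limit of $\cG$ constructed in Lemma \ref{l:W}. We call $F$ \emph{arithmetic} if it is concentrated on $\varsigma\Z$ for some $\varsigma>0$. The largest such $\varsigma$ is its span.

\begin{theorem}[Subcritical regime]\label{t:sub}
Let $m_0<1$.
\begin{enumerate}[\upshape(i)]
\item If $F$ is not arithmetic, then
\[
\Big(\cP_n-\frac{\log n}{\la},\ \frac{\cH_n-\gamma\log n}{\sqrt{\beta\log n}}\Big)\tod
\Big(-\frac1\la\big(\log W^UW^V+\Lambda+c_*\big),\ Z\Big),
\]
where $\Lambda$ is standard Gumbel, $Z$ is standard normal, and $W^U,W^V,\Lambda,Z$ are independent.
\item If $F$ is arithmetic with span $\varsigma$, then uniformly in $t\in\varsigma\Z$,
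\[
\P(\cP_n>t)=\E\exp\Big\{-\frac{\la\varsigma}{1-\e^{-\la\varsigma}}\,W^UW^V\,\frac{\e^{\la t+c_*}}n\Big\}+o(1).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
For $d=k=1$ and $X\sim\mathrm{Exp}(1)$ we have $\chi(s)=(s+2)/s$. Hence $\la^2+(1-\rho)\la-2\rho=0$ and $\gamma=\beta=(\la+1)/\la$. The martingale limit of \cite{KV} is $\chi(\la)W/\mu$ in our normalisation, and part (i) then gives Theorems 1.1 and 1.2 of \cite{KV}.
\end{remark}

If $m_0=1$, then $0<p_0<1$, and the relevant quantities are
\[
G(t)=\P(X\le t\mid X>0),\qquad G^{-1}(y)=\inf\{t:G(t)\ge y\},\qquad a=G^{-1}(0+).
\]
Thus $a>0$ means that the support of $F$ has a gap above zero.

\begin{theorem}[Critical regime]\label{t:crit}
Let $m_0=1$.
\begin{enumerate}[\upshape(i)]
\item There is a coupling of $\NW$ with $\cG^U,\cG^V$ such that $\cP_n-\Psi_n\toP0$, where
\[
\Psi_n=a+\min_{n^{1/3}\le M\le n^{2/3}}\big\{\tau^U(M)+\tau^V(n/M)\big\}.
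\]
\item If $a=0$, there are constants $b_n$ such that $\tau(n)-b_n$ converges in probability to a finite random variable $Y$, and
\[
\cP_n-2b_n\tod Y^U+Y^V.
\]
\item If $\sum_{j\ge1}G^{-1}(\e^{-2^j})<\infty$, then {\upshape(ii)} holds with $b_n=0$ and $Y=\tau(\infty)$. Otherwise
\[
\cP_n\Big/\sum_{1\le j\le\log_2\log n}G^{-1}(\e^{-2^j})\ \toP\ 2.
\]
\end{enumerate}
\end{theorem}

\begin{theorem}[Supercritical regime]\label{t:super}
Let $1<m_0\le\infty$. Then $Y=\tau(\infty)$ is a.s.\ finite and equals the distance from $o$ to the nearest infinite zero-weight cluster of $\cG$. Moreover, $\cP_n$ converges to $Y^U+Y^V$ in total variation.
\end{theorem}

\begin{remark}
The dependence on $n$ in Theorems \ref{t:sub}(ii) and \ref{t:crit}(i) cannot be removed in general. Let $F$ be arithmetic and $m_0\le1$. By these theorems and \eqref{e:stable} below, the laws of $\cP_n$ for consecutive $\ell$ are at total variation distance $o(1)$, while $\cP_n\to\infty$. A centring that gave convergence would therefore diverge with increments tending to zero. The limit law would then be concentrated on every coset of $\varsigma\Z$, which is impossible.
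\end{remark}

\subsection{Related literature, comparison and context}

\emph{General weights without geometry.}
Bhamidi, van der Hofstad and Hooghiemstra \cite{BHH} proved the analogue of Theorem \ref{t:sub}(i) for the configuration model with continuous weights. For the Erd\H os--R\'enyi graph, Daly, Schulte and Shneer \cite{DSS} allowed all non-constant weights whose atom at zero is subcritical, and asked about the remaining two regimes. Ma and Maillard \cite{MM} extended their result to signed weights. We take from \cite{MM} the strategy of conditioning on two neighbourhoods and applying the Chen--Stein method; see also \cite{KSS}. These graphs are locally trees, whereas $\NW$ contains short cycles everywhere when $d\ge2$ or $k\ge2$. We deal with the cycles by freezing the lattice metric and counting only sequences of shortcuts. Mean-field limits for spatial models of diverging degree are studied in \cite{HL,DK}.

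\emph{Critical weights.}
For the configuration model, Bhamidi, Durrett and Huang \cite{BDH} showed that critical distances stay bounded exactly when the series in Theorem \ref{t:crit}(iii) converges, and found the limit in that case. The criterion comes from the theory of explosion \cite{ADGO}. For the divergent case they state two conjectures. The first is that $\{0,1\}$-valued weights give distances $(2/\log2+o(1))\log\log n$. The second is a lower bound of order $(\log\log n)^{1-1/\alpha}$ when $G(t)=\exp(1-\exp(t^{-\alpha}))$ on $(0,1]$. Theorem \ref{t:crit}(iii) proves the Newman--Watts versions of both. In the second example, for $\alpha>1$, it gives
\[
\cP_n=\Big(\frac{2\alpha}{(\alpha-1)\log2}+o(1)\Big)(\log\log n)^{1-1/\alpha},
\]
and part (ii) adds a limit law at the scale of constants. We make no claim about the configuration model itself.

\emph{Comparison to scale-free graphs.}
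Critical zero-weight clusters act like hubs in a graph with degree exponent $5/2$, as observed in \cite{BDH}. The resulting doubly exponential growth goes back to Davies \cite{Dav}, and $\Psi_n$ resembles the minimum that describes unweighted distances in \cite{HHZ}. For non-explosive weights on scale-free graphs, Adriaans and Komj\'athy \cite{AK} found first-order asymptotics by a sum like ours. Jorritsma and Komj\'athy \cite{JK} proved tightness for preferential attachment under a condition on the weights. Our fluctuation results need no such condition. They rest on a concentration estimate (Proposition \ref{p:conc}) and an anti-concentration estimate (Lemma \ref{l:anti}).

\emph{Possible future directions.}
We do not treat the hopcount for $m_0\ge1$, or parameters $\rho,k$ that vary with $n$. When $a>0$ we have no closed form for the law of $\Psi_n$.

\subsection{Structure of the paper}
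Section \ref{s:expl} couples the exploration of $\NW$ to that of $\cG$. Section \ref{s:sub} proves Theorem \ref{t:sub}. Section \ref{s:growth} studies growth through zero-weight edges and proves Theorem \ref{t:super}. Section \ref{s:crit} proves Theorems \ref{t:tight} and \ref{t:crit}, except for the case $a>0$ of Theorem \ref{t:crit}(i), which occupies Section \ref{s:gap}.

Positive constants $c,C$ may change from line to line and depend on $d,k,\rho,F$. Throughout, $R=\lceil(\log n)^2\rceil$. \emph{Lattice distance} means unweighted graph distance in $\LL$ or $\TT_n$.

\section{Exploration process}\label{s:expl}

\subsection{Poisson shortcuts}
It is convenient to let every pair of distinct vertices of $\TT_n$ carry an independent Poisson process of shortcuts, whose weights have intensity $(\rho/n)F$.

\begin{lemma}\label{l:poisson}
If only the lightest edge between each pair is kept, this weighted graph is at total variation distance $O(n^{-1/2})$ from $\NW$.
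\end{lemma}
\begin{proof}
Give missing edges weight $\infty$. In both graphs the weights of different pairs are independent, so we compare them pair by pair. The minimum of $j$ independent copies of $X$ has density at most $j$ with respect to $F$. For a lattice pair, the new law therefore has density $1+O(1/n)$ with respect to the old one. For any other pair, the density is $1+O(1/n)$ on $[0,\infty)$, a set of probability $\rho/n$, and $1+O(n^{-2})$ at $\infty$. The squared Hellinger distances are $O(n^{-2})$ and $O(n^{-3})$ respectively, and their sum is $O(1/n)$.
\end{proof}

Deleting heavier parallel edges changes neither $\cP_n$ nor $\cH_n$. From now on $\NW$ denotes the Poisson version. We write $N_n^U,\tau_n^U$ for the analogues of $N,\tau$ in $\NW$ with source $U$, and likewise for $V$.

\subsection{The exploration and its coupling}
We explore either graph by Dijkstra's algorithm. Let $v_1$ be the source, $A_i=\{v_1,\dots,v_i\}$, and $\partial A_i$ the set of neighbours of $A_i$ outside $A_i$. Step $i$ reveals the edges at $v_i$ and their weights. It then chooses $v_{i+1}\in\partial A_i$ nearest to the source, breaking ties at random. Thus $v_i$ is at distance $\tau(i)$.

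Let $\cF_i$ record the first $i$ steps. Given $\cF_i$, the edges not meeting $A_i$ keep their original law. Each step reveals a bounded expected number of new edges, so $\E|\partial A_i|\le Ci$. In $\cG$, a copy of $\LL$ is \emph{found} once the shortcut leading to it is revealed; the root copy is found from the start. We write $\cF_i^+$ for $\cF_i$ enlarged by the lattice weights: all of them in $\NW$, and those of the found copies in $\cG$.

\begin{lemma}[Coupling]\label{l:couple}
Let $K_n=\lfloor n^{1/(d+3)}\rfloor$. There is a coupling of $(\NW,U,V)$ with $(\cG^U,\cG^V)$ under which the following holds w.h.p. The first $K_n$ steps of the explorations from $U,V$ agree with those of $\cG^U,\cG^V$. The origins of the found copies correspond to points of $\TT_n$ at mutual lattice distance more than $10K_n$, and the lattice weights agree within distance $2K_n$ of these points. In particular, w.h.p.,
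\begin{equation}\label{e:lower}
\cP_n\ge\tau^U(K_n)+\tau^V(K_n).
\end{equation}
\end{lemma}
\begin{proof}
The two explorations of $\cG$ find $2+\mathrm{Poisson}(2\rho K_n)$ copies. Place their origins at independent uniform points of $\TT_n$, the two roots being $U$ and $V$. Two of these points are within $10K_n$ with probability $O(K_n^{d+2}/n)=o(1)$. Explored vertices stay within $K_n=o(\ell)$ of their origins. Until two origins come close, translating the copies into $\TT_n$ reproduces the transition law of the exploration of $\NW$. Indeed, the unrevealed shortcuts at a new vertex go to a Poisson$(\rho)$ number of uniform points, from which the explored vertices are discarded.

On this event the two explored sets are disjoint and not adjacent. Every path from $U$ to $V$ then visits a vertex outside both, which gives \eqref{e:lower}.
\end{proof}

\subsection{Lattice estimates}
The next lemma is a version of Kesten's estimate \cite[Proposition 5.8]{Kes}. It applies whenever $m_0\le1$.

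\begin{lemma}\label{l:lattice}
Suppose $\E|\cC|<\infty$. Then $|\cC|$ has an exponential tail. There is $c>0$ such that the probability that some self-avoiding path from $0$ in $\LL$ has $j$ edges and weight at most $cj$ is at most $C\e^{-cj}$. For all $s,q>0$, the sum $\sum_x(1+h(0,x))^q\e^{-sD(0,x)}$ has all moments.
\end{lemma}
\begin{proof}
For bond percolation on $\LL$, the parameters with finite mean cluster size form an interval $[0,p_T)$, and for these parameters the cluster size has an exponential tail \cite{AN}. So we can choose $\ve>0$ such that the cluster $\cC_\ve$ formed by the \emph{light} edges, those of weight at most $\ve$, has an exponential tail. The expected number of endpoints of light self-avoiding $l$-step paths from $0$ is at most $\E[|\cC_\ve|;|\cC_\ve|>l]\le C\e^{-c'l}$.

A path as in the statement has $i\le cj/\ve$ other edges, which separate $i+1$ edge-disjoint light paths. By the BK inequality \cite[Section 2.3]{Gri}, its probability is at most $\sum_{i\le cj/\ve}\binom jiC^{i+1}\e^{-c'(j-i)}$. This decays exponentially if $c$ is small.

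Let $J$ be the largest $j$ for which such a path exists. Then $J$ has an exponential tail, and every self-avoiding path from $0$ of weight $t$ has at most $J+t/c$ edges. The last sum in the lemma is therefore at most $C_{s,q}(1+J)^{d+q}$.
\end{proof}

Let $\cE$ be the event that every self-avoiding path with $R$ edges in $\TT_n$ has weight greater than $cR$. When $m_0\le1$, a union bound shows that $\cE$ holds w.h.p. On $\cE$, lattice paths of weight $O(\log n)$ have fewer than $R$ edges.

\subsection{The martingale limit}
Let $m_0<1$. We use a form of Nerman's martingale \cite{Ner}. Let $\mathcal M_i$ be the sum of $\e^{-\la\cP(o,z)}$ over the vertices $z\notin A_i$ of the copies found in the first $i$ steps.

\begin{lemma}\label{l:W}
All balls of $\cG$ are a.s.\ finite. As $r\to\infty$, the variable $W_r=\mathcal M_{N(r)}/\chi(\la)$ converges a.s.\ to a limit $W$ with $\E W=1$ and $W>0$ a.s.
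\end{lemma}
\begin{proof}
Summing over generations of copies gives
\[
\E\sum_z\e^{-2\la\cP(o,z)}=\frac{\chi(2\la)}{1-m(2\la)}<\infty,
\]
so balls are finite. We have $\mathcal M_i-\mathcal M_{i-1}=\e^{-\la\tau(i)}(\zeta_i-1)$, where $\e^{-\la\tau(i)}\zeta_i$ is the contribution of the copies found at step $i$. The variable $\zeta_i$ is independent of $\cF_{i-1}^+$, with mean $m(\la)=1$ and a fixed finite variance. Hence $(\mathcal M_i)$ is an $L^2$-bounded martingale with mean $\chi(\la)$.

For each shortcut $e$ leaving the root copy, let $s_e$ be the distance to its far end, and let $W^{(e)}$ be the limit in the graph beyond it. Then $W\ge\sum_e\e^{-\la s_e}W^{(e)}$. There are infinitely many $e$, and the $W^{(e)}$ are i.i.d.\ with mean one. Thus $W>0$ a.s.
\end{proof}

\section{Connection process in the subcritical regime}\label{s:sub}

In this section $m_0<1$. We reveal the lattice weights and two bounded balls, and show that the cheapest ways of joining the balls are approximately Poisson. Fix $r>0$ and $x_*\in\mathbb R$, and put $t_n=(\log n)/\la$ and $T=t_n+x_*$. Constants may depend on $x_*$ but not on $r$. Measures live on $[0,\infty)\times\N$, where $\N$ includes $0$; the coordinates are weight and number of edges, and $\|\cdot\|$ denotes total mass.

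\subsection{Renewal estimates}
Let $(D_R,h_R)(y,z)$ be the lexicographically least weight and length of a path from $y$ to $z$ in $\TT_n$ with at most $R$ edges. Put $D_R=\infty$ if there is no such path. Define
\begin{gather*}
\chi_y=\sum_z\e^{-\la D_R(y,z)}\delta_{(D_R,h_R)(y,z)},\qquad S(y)=\|\chi_y\|\le CR^d,\\
\nu^\circ=\rho\,\e^{-\la s}F(\rd s)\otimes\delta_1,\qquad
\nu_n=\nu^\circ*\frac1n\sum_y\chi_y,\qquad \cU_n=\sum_{j<R}\nu_n^{*j}.
\end{gather*}
Note that $\|\nu^\circ\|=1/\chi(\la)$. Let $\Phi$ be the standard normal distribution function.

\begin{lemma}\label{l:renew}
W.h.p.\ the lattice weights satisfy
\begin{equation}\label{e:quenched}
\|\nu_n\|^R\le C,\quad \int\e^{-\la s}\,\rd\nu_n\le1-c,\quad \frac1n\sum_yS(y)^2\le C,\quad \sup_s\,\cU_n([s,s+1]\times\N)\le C.
\end{equation}
If $F$ is not arithmetic, then for every bounded interval $I$ and $z\in(-\infty,\infty]$,
\begin{equation}\label{e:renew}
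\cU_n\big((t_n+I)\times[0,\gamma\log n+z\sqrt{\beta\log n}]\big)\toP|I|\,\Phi(z)/\mu.
\end{equation}
If $F$ has span $\varsigma$, then $\cU_n(\{t\}\times\N)\toP\varsigma/\mu$ for $t\in\varsigma\Z$ with $t-t_n$ bounded.
\end{lemma}
\begin{proof}
Consider first $\cU=\sum_{j\ge0}\nu^{*j}$. The law of $\xi$ has the same span as $F$, or is non-arithmetic along with $F$. The bound on unit intervals, the arithmetic statement, and \eqref{e:renew} for $z=\infty$ are then the classical renewal bound and Blackwell's theorem.

For finite $z$, stop the random walk with step law $\nu$ when its first coordinate exceeds $t_n-t_n^{1/4}$. The overshoot is tight. By the central limit theorem for stopped two-dimensional walks \cite[Section 4.2]{Gut}, the second coordinate is then asymptotically normal. Its mean is $t_n\E\eta/\mu=\gamma\log n$ and its variance is $t_n\operatorname{Var}(\eta-\xi\E\eta/\mu)/\mu=\beta\log n$, up to negligible errors. Given the stopped walk, the number of later visits to $t_n+I$ has mean $|I|/\mu+o(1)$ and bounded second moment. Before the last visit, the second coordinate moves by only $O_\P(t_n^{1/4})$. This proves \eqref{e:renew} for $\cU$. The terms $j\ge R$ contribute $o(1)$ at weights $O(\log n)$, because $\int\e^{-\la s}\rd\nu=m(2\la)<1$.

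We now pass to $\nu_n$. The measure $\chi_y$ depends only on the weights within lattice distance $R$ of $y$. So an average over $y$ of functions of $\chi_y$ that are bounded by $R^C$ has variance at most $R^{C'}/n$. With Lemma \ref{l:lattice}, this gives the second and third bounds in \eqref{e:quenched}.

In the non-arithmetic case, round the first coordinate of $\chi_y$ down to a multiple of $R^{-2}$. In the arithmetic case do not round. In either case, all but exponentially small mass lies on a fixed set of $R^C$ points. By Chebyshev's inequality and Lemma \ref{l:lattice}, w.h.p.\ the rounded $n^{-1}\sum_y\chi_y$ is within $R^{-3}$ in total variation of the rounded measure $\E\sum_x\e^{-\la D(0,x)}\delta_{(D,h)(0,x)}$. Consequently $\cU_n$ and $\sum_{j<R}\nu^{*j}$ differ only by mass $O(1/R)$ and by shifts of the first coordinate of size $O(1/R)$. There are no shifts in the arithmetic case. The remaining claims follow.
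\end{proof}

\subsection{Routes}
Let $B_U,B_V$ be the weighted balls of radius $r$ around $U,V$. Let $\cB$ be generated by $U,V$, all lattice weights, and all shortcuts meeting these balls. Call the other shortcuts \emph{free}. Given $\cB$, they form a Poisson process on the pairs outside $B_U\cup B_V$.

Let $O_U$ consist of $U$ and the endpoints of the shortcuts meeting $B_U$. Let $(f_U,g_U)(x)$ be the lexicographically least weight and length of a path from $U$ to $x$ that uses only these shortcuts and lattice edges. Put
\[
\sigma_U=\sum_{x\notin B_U,\ f_U(x)\le T}\e^{-\la f_U(x)}\delta_{(f_U,g_U)(x)},
\]
and make the same definitions for $V$. By Lemmas \ref{l:couple} and \ref{l:lattice}, w.h.p.\ $\sigma_U$ is the restriction to weights at most $T$ of the corresponding measure in $\cG^U$. The latter does not depend on $n$ and has mass $\chi(\la)W_r^U$.

We work on the following $\cB$-measurable event of high probability: $\cE$ and \eqref{e:quenched} hold, the numbers $|O_U|,|O_V|,\|\sigma_U\|,\|\sigma_V\|$ are at most $R$, and $O_U,O_V$ are at lattice distance more than $4R$. Then every $x$ with $f_U(x)\le T$ is within $R$ of $O_U$, and similarly for $V$.

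A \emph{route} is a sequence of $j\ge1$ distinct oriented free shortcuts $(x_i,y_i)$, with weights $w_i$, whose total weight
\[
f_U(x_1)+\sum_{i\le j}w_i+\sum_{i<j}D_R(y_i,x_{i+1})+f_V(y_j)
\]
is at most $T$. Its length is $g_U(x_1)+j+\sum_{i<j}h_R(y_i,x_{i+1})+g_V(y_j)$.

Every route gives a walk from $U$ to $V$. Conversely, on a least-weight path the vertices of $B_U$ form an initial segment and those of $B_V$ a final segment. If its weight is at most $T$, it uses a free shortcut, since $O_U$ and $O_V$ are far apart. Therefore $\cP_n\le T$ if and only if a route exists, and then $(\cP_n,\cH_n)$ is the lexicographically least weight and length of a route.

Call a route \emph{good} if $2\le j\le R$ and the points $y_1,\dots,y_{j-1}$ are at lattice distance more than $4R$ from each other and from $O_U\cup O_V$. For a Borel set $\cA\subset[0,T]\times\N$, let $\Xi(\cA)$ count the good routes whose weight and length lie in $\cA$.

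\subsection{First moment}
We use the Mecke formula \cite[Theorem 4.4]{LP}. It says that the expected sum over tuples of distinct points of a Poisson process is obtained by integrating each point against the intensity and adding it to the process.

\begin{lemma}\label{l:first}
W.h.p.\ all routes are good. Uniformly in $\cA$,
\begin{equation}\label{e:mean}
\E[\Xi(\cA)\mid\cB]=\int_\cA\e^{\la(s-t_n)}\,\rd(\sigma_U*\nu^\circ*\cU_n*\sigma_V)+o(1).
\end{equation}
\end{lemma}
\begin{proof}
Consider all sequences $(x_i,y_i,w_i)_{i\le j}$ with $x_1\notin B_U$ and $y_j\notin B_V$, weighted by $\prod_i(\rho/n)F(\rd w_i)$. Their mass in $\cA$ is exactly
\[
\int_\cA\e^{\la(s-t_n)}\,\rd(\sigma_U*\nu^\circ*\nu_n^{*(j-1)}*\sigma_V).
\]
A good sequence has $x_i\ne y_i$ and avoids $B_U\cup B_V$. So the mass of the good sequences is the expected number of good routes, and the mass of the others bounds the expected number of other routes. It suffices to show that the latter mass is $o(1)$.

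For $j=1$ it is at most $R^C/n$, since there are at most $R^C$ choices of $x_1$ and $y_1$. For $j>R$, the second bound in \eqref{e:quenched} gives at most $R^C\e^{\la T}(1-c)^{R}$ in total. For $2\le j\le R$, some $y_i$ lies within $4R$ of another such point or of $O_U\cup O_V$. This restricts $y_i$ to $R^C$ vertices and replaces one factor $n^{-1}\sum_yS(y)$ by at most $R^C/n$. Summing over $i$ and $j$ gives $R^C/n$ again.
\end{proof}

\subsection{Second moment}
Let $\Delta$ be the conditional expectation, given $\cB$, of the number of ordered pairs of different good routes that share a shortcut.

\begin{lemma}\label{l:second}
We have $\Delta\le C\e^{-\la r}(1+\|\sigma_U\|)^2(1+\|\sigma_V\|)^2+o(1)$.
\end{lemma}
\begin{proof}
A \emph{run} from $u$ to $u'$ is a sequence of between $1$ and $R$ free shortcuts, together with the lattice segments joining them to each other and to $u,u'$. After multiplication by $\e^{-\la s}$, the intensity of runs is at most $n^{-1}\chi_u*\nu^\circ*\cU_n*\chi_{u'}$. This measure has mass at most $R^C/n$. By \eqref{e:quenched}, the expected number of runs of weight at most $s$ is at most
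\begin{equation}\label{e:run}
C\,S(u)S(u')\,\e^{\la s}/n.
\end{equation}
For a run that begins a route, replace $\chi_u$ by $\sigma_U$ and $S(u)$ by $\|\sigma_U\|$. Do likewise at the end of a route.

Let $\alpha\ne\alpha'$ be good routes sharing a shortcut. For $\alpha$, the sets
\[
O_U\cup\{x_1\},\quad\{y_1,x_2\},\ \dots,\ \{y_{j-1},x_j\},\quad\{y_j\}\cup O_V
\]
are more than $2R$ apart. Hence consecutive shortcuts of $\alpha'$ that belong to $\alpha$ form a segment of $\alpha$ or its reversal. If $\alpha'$ begins or ends with a shared shortcut, this is the first or last shortcut of $\alpha$, with the same orientation. So $\alpha'$ consists of $q\ge1$ runs of new shortcuts and at most $q+1$ segments of $\alpha$.

Given $\alpha$, the expected number of $\alpha'$ with $q\ge2$ is at most
\[
\e^{\la T}\sum_{q\ge2}4(2R^2)^{q+1}(R^C/n)^q\le R^{C'}/n.
\]
The expected number of $\alpha$ is at most $CR^2$, so these pairs contribute $o(1)$.

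If $q=1$, the routes share a prefix and a suffix, not both empty, and $\alpha'$ has one new run between them. The route $\alpha$ also has a run between them. Otherwise the two ends of the new run would lie in the same one of the displayed sets, and $\alpha'$ would not be good.

Suppose the prefix has weight $p$ and ends at $u$, and the suffix has weight $p'$ and starts at $u'$. By \eqref{e:run}, the two runs contribute at most
\[
\big(CS(u)S(u')\e^{\la(T-p-p')}/n\big)^2\le C\,S(u)^2\e^{-2\la p}\cdot S(u')^2\e^{-2\la p'}.
\]
For the empty prefix, the factor $S(u)^2\e^{-2\la p}$ is replaced by $\|\sigma_U\|^2$. The expected sum of this factor over non-empty prefixes is at most
\[
C\int\e^{-\la s}\rd\sigma_U\cdot\sum_{i\ge0}\Big(\int\e^{-\la s}\rd\nu_n\Big)^i\cdot\frac1n\sum_yS(y)^2\le C\e^{-\la r}\|\sigma_U\|,
\]
because $f_U>r$ outside $B_U$. The same holds for suffixes. Since the prefix and suffix are not both empty, the lemma follows.
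\end{proof}

\subsection{Proof of Theorem \ref{t:sub}}
Condition on $\cB$, and write $\Xi=\Xi(\cA)$ and $\bar\Xi=\E[\Xi\mid\cB]$. Adding the shortcuts of a good route $\alpha$ counted by $\Xi$ to the Poisson process increases $\Xi$ by one, plus the number of other counted routes that use a shortcut of $\alpha$. The Mecke formula therefore gives
\[
\big|\E[\bar\Xi\,g(\Xi+1)-\Xi\,g(\Xi)\mid\cB]\big|\le\Delta
\]
whenever $g$ is bounded and has increments of size at most $1$. The solutions of the Stein equation for the Poisson law are of this kind \cite[Lemma 1.1.1]{BHJ}. Hence
\begin{equation}\label{e:void}
\big|\P(\Xi=0\mid\cB)-\e^{-\bar\Xi}\big|\le\Delta.
\end{equation}

Suppose $F$ is not arithmetic. Use the coordinates $x=s-t_n$ and $z=(h-\gamma\log n)/\sqrt{\beta\log n}$, and let $\cA$ be a finite union of possibly unbounded rectangles in $\{x\le x_*\}$. Insert \eqref{e:renew} into \eqref{e:mean}. The last bound in \eqref{e:quenched} permits dominated convergence, and we obtain
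\[
\bar\Xi-\frac{\chi(\la)}\mu\,W_r^UW_r^V\int_\cA\e^{\la x}\,\rd x\,\Phi(\rd z)\toP0.
\]
Let $n\to\infty$ and then $r\to\infty$ in \eqref{e:void}, using Lemmas \ref{l:W} and \ref{l:second}. In this double limit, the probability that no route lies in $\cA$ tends to
\begin{equation}\label{e:cox}
\E\exp\Big\{-\frac{\chi(\la)}\mu\,W^UW^V\int_\cA\e^{\la x}\,\rd x\,\Phi(\rd z)\Big\}.
\end{equation}
In particular, $\P(\cP_n-t_n>x)\to\E\exp\{-W^UW^V\e^{\la x+c_*}\}$, which is the stated law.

For the joint law, consider the event that the optimal route lies in $(x_1,x_2]\times(-\infty,z]$. It requires no route up to $x_1$ and some route in this rectangle. It is implied by these two conditions together with the absence of routes in $(x_1,x_2]\times(z,\infty)$. Both bounding probabilities are differences of probabilities of the form \eqref{e:cox}. Sum over a partition of an interval into pieces $(x_1,x_2]$ and refine it. The joint limit is then the law of the leftmost point of the Cox process described by \eqref{e:cox}. Its second coordinate is standard normal and independent of the first, which proves (i).

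In the arithmetic case take $\cA=[0,t]\times\N$, with $t\in\varsigma\Z$ and $t-t_n$ bounded. The integral in \eqref{e:cox} becomes $\sum_{i\ge0}\varsigma\e^{\la(t-t_n-i\varsigma)}$, which gives (ii) for these $t$. Uniformity follows from monotonicity in $t$, because $0<W<\infty$. \qed

\section{Growth through zero-weight edges}\label{s:growth}

In this section $m_0\ge1$. Let $\cS_\delta(M)$ be the set of vertices outside $A_M$ that can be reached within time $\tau(M)+\delta$ using only lattice edges and shortcuts meeting $A_M$. This set is $\cF_M^+$-measurable. In statements about both graphs, $\tau$ refers to the graph in question.

\subsection{Growth and connection}

\begin{lemma}[Fast growth]\label{l:fast}
\leavevmode
\begin{enumerate}[\upshape(i)]
\item Let $m_0=1$, let $p=G(\delta)>0$, and let $M\le K$ be integers. In $\cG$, outside an event of probability $CK/(pM)^2$,
\[
\tau(K)\le\tau(M)+\delta\qquad\text{and}\qquad|\cS_\delta(M)|\ge cpM.
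\]
The same holds in $\NW$ if $K\le n^{2/3}$ and $K(n^{-2/5}+KR^3/n)\le cpM$, after discarding one event of probability $o(1)$ that does not depend on $M,K,\delta$.
\item Let $m_0>1$, let $M$ be fixed, and let $K=\lfloor n^{2/3}\rfloor$. In $\NW$, with probability at least $1-C/M-o(1)$, we have $\tau(K)=\tau(M)$ and $|\cS_0(K)|\ge cK$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) In $\NW$, call the zero-weight clusters of $\TT_n$ \emph{blocks}. By Lemma \ref{l:lattice} and Chebyshev's inequality, w.h.p.\ all blocks $\fb$ have size at most $R$ and
\[
\frac{\rho_0}n\sum_\fb|\fb|^2\ge1-n^{-2/5},\qquad\frac1n\sum_\fb|\fb|^3\le C.
\]
Condition on such lattice weights. We also discard the event, of probability $o(1)$, that some vertex has more than $\log n$ shortcuts.

A block is \emph{untouched} at step $i$ if it contains no vertex of $A_i$ and receives no shortcut from $A_{i-1}$. Let $Z_i$ be the total size of the untouched blocks that receive a zero-weight shortcut from $v_i$. Let $Z_i'$ be the number of other untouched blocks that receive from $v_i$ a shortcut of weight at most $\delta$. All these shortcuts are unrevealed before step $i$, and at most $2i\log n$ blocks have been touched. Hence, for $i\le n^{2/3}$,
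\[
\E[Z_i\mid\cF_{i-1}^+]=\sum_{\fb\text{ untouched}}|\fb|\big(1-\e^{-\rho_0|\fb|/n}\big)\ge1-n^{-2/5}-CiR^3/n,
\]
and $\E[Z_i'\mid\cF_{i-1}^+]\ge c_1p$ for a constant $c_1>0$. The conditional variances are bounded by a constant, whatever the degrees.

For $i\ge M$ put $\Sigma_i=\sum_{l\le i}Z_l+\sum_{l\le M}Z_l'$. Apply Doob's inequality to the two compensated sums. Outside an event of probability $CK/(pM)^2$, it gives
\[
\Sigma_i-i\ge c_1pM/2\qquad\text{for all }M\le i\le K.
\]
If $\tau(i)\le\tau(M)+\delta$, then $\Sigma_i$ counts distinct vertices within distance $\tau(M)+\delta$. So $\Sigma_i>i$ implies $\tau(i+1)\le\tau(M)+\delta$. Induction gives the first claim, and $|\cS_\delta(M)|\ge\Sigma_M-M$ gives the second.

In $\cG$ every new shortcut leads to a new copy. Thus $Z_i$ has mean exactly $1$, and the same proof applies without the error terms.

(ii) For an integer $K_0$, let $g(s)=s$ if $s\le K_0$ and $g(s)=K_0/2$ otherwise. Choose $K_0$ so that $\rho_0\E g(|\cC|)>1$; this is possible also when $m_0=\infty$. Split each zero-weight cluster of $\TT_n$ into blocks of size $K_0$ and at most one smaller block. A cluster of size $s$ then contributes at least $s\,g(s)$ to $\sum_\fb|\fb|^2$. By the law of large numbers for local functions, w.h.p.\ $\E[Z_i\mid\cF_{i-1}^+]\ge1+2c$ for all $i\le K$. The variances are again bounded. Doob's inequality on dyadic intervals shows that $\sum_{l\le i}Z_l\ge(1+c)i$ for all $M\le i\le K$, with probability at least $1-C/M-o(1)$. Conclude as in (i).
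\end{proof}

\begin{lemma}[Connection]\label{l:connect}
Conditionally on $\cF_{M_1}^+$ for the exploration from $U$, we have
\[
\cP_n\le\tau_n^U(M_1)+\delta+\tau_n^V(M_2)
\]
with probability at least $1-\exp\{-\rho_0M_2|\cS_\delta(M_1)|/n\}$.
\end{lemma}
\begin{proof}
Explore $M_2$ vertices from $V$. The inequality holds if one of them lies in $A_{M_1}\cup\cS_\delta(M_1)$ or has a zero-weight shortcut to $\cS_\delta(M_1)$. Until this happens, the shortcuts from the current vertex to $\cS_\delta(M_1)$ are unrevealed. So each step fails with conditional probability at most $\exp\{-\rho_0|\cS_\delta(M_1)|/n\}$.
\end{proof}

\begin{lemma}[Limit on growth]\label{l:slow}
Let $m_0=1$ and let $K\ge2M$ be integers. In $\cG$, and in $\NW$ if $K\le n$,
\[
\P\big(\tau(K)<\tau(M)+\delta\big)\le CMK^{-1/2}+CK\,\P(0<X<\delta).
\]
\end{lemma}
\begin{proof}
The zero-weight cluster $\cC^*$ of $o$ in $\cG$ is a Galton--Watson forest with $|\cC|$ ancestors and the offspring law of $Z_i$ above. This law has mean one and finite positive variance. The classical tail bound for the total progeny gives $\P(|\cC^*|>x)\le Cx^{-1/2}$, and so $\E\min(|\cC^*|,K)\le C\sqrt K$. The size of the zero-weight cluster of a fixed vertex of $\NW$ is stochastically at most $|\cC^*|$. To see this, explore the cluster and lift each newly examined edge to $\cG$, as in the covering argument of \cite{BS}.

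The second term in the lemma bounds the probability that an edge with weight in $(0,\delta)$ meets $A_K$. Suppose that there is no such edge and that $\tau(K)<\tau(M)+\delta$. The path of the exploration tree to any vertex of $A_K\setminus A_M$ reaches $\partial A_M$ at time at least $\tau(M)$. It then stays outside $A_M$ and uses only zero-weight edges. Hence the zero-weight clusters of the vertices of $\partial A_M$, in the graph with $A_M$ removed, contain at least $K/2$ vertices together. Given $\cF_M$, each of them is dominated by $\cC^*$. Truncate their sizes at $K$ and apply Markov's inequality with $\E|\partial A_M|\le CM$.
\end{proof}

\subsection{Proof of Theorem \ref{t:super}}
Fix $M$. Combine Lemma \ref{l:fast}(ii) for both sources with Lemma \ref{l:connect} for $M_1=M_2=\lfloor n^{2/3}\rfloor$ and $\delta=0$. Together with Lemma \ref{l:couple}, this gives
\[
\P\big(\cP_n\ne\tau^U(M)+\tau^V(M)\big)\le C/M+o(1).
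\]
Lemmas \ref{l:fast}(ii) and \ref{l:couple} also give $\P(\tau(K)\ne\tau(M))\le C/M$ in $\cG$, for every fixed $K\ge M$. Thus $\tau(i)$ is a.s.\ eventually constant, and $\cP_n=Y^U+Y^V$ w.h.p.\ under the coupling.

Finitely many vertices are at distance less than $Y$, and infinitely many are at distance $Y$. By local finiteness, the latter contain an infinite zero-weight cluster. No such cluster can be closer. \qed

\section{Fluctuations in the critical regime}\label{s:crit}

From now on $m_0=1$. We first study $\cG$ and then return to $\NW$.

\subsection{First-order growth}

\begin{proposition}\label{p:first}
If $\sum_jG^{-1}(\e^{-2^j})<\infty$, then $\tau(\infty)<\infty$ a.s. Otherwise, a.s.\ as $K\to\infty$,
\[
\tau(K)\sim\sum_{1\le j\le\log_2\log K}G^{-1}(\e^{-2^j}).
\]
\end{proposition}
\begin{proof}
The function $g(u)=G^{-1}(\e^{-2^u})$ is non-increasing. Fix $\ve\in(0,1)$.

Take $M_j=\lceil\exp((2-\ve)^j)\rceil$ and $\delta=G^{-1}(M_j^{-\ve/4})$ in Lemma \ref{l:fast}(i). The error probability is $O(M_j^{-\ve/2})$. By the Borel--Cantelli lemma, a.s.\ for all large $j$,
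\[
\tau(M_{j+1})-\tau(M_j)\le g\big(j\log_2(2-\ve)-C_\ve\big).
\]
Next take $M_j=\lceil\exp((2+\ve)^j)\rceil$ and $\delta=G^{-1}(M_j^{-4})$ in Lemma \ref{l:slow}. In the same way, a.s.\ for all large $j$,
\[
\tau(M_{j+1})-\tau(M_j)\ge g\big(j\log_2(2+\ve)+C\big).
\]
Sum these bounds and compare with $I_K=\int_0^{\log_2\log K}g(u)\,\rd u$. Up to an a.s.\ bounded error, $\tau(K)$ lies between $I_K/\log_2(2+\ve)$ and $I_K/\log_2(2-\ve)$. Let $\ve\to0$.
\end{proof}

\subsection{Random marks}\label{ss:marks}
Let $\theta:[0,\infty)\to[0,1]$ be non-increasing, and let $t\ge0$. Put a Poisson number of marks, with mean $\theta(t+\cP(o,z))$, on each vertex $z\in\cG$. Let $u(t)$ be the probability that there is at least one mark. It is non-increasing in $t$.

Condition on the lattice weights of the root copy. The marks in that copy, together with the shortcuts from it that lead to a marked subgraph, form a Poisson process. Its total mass is $I=\int y\,\Pi(\rd y)$, where
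\[
\Pi=\sum_{x\in\Z^d}\Big[\delta_{\theta(t+D(0,x))}+\rho\int\delta_{u(t+D(0,x)+w)}\,F(\rd w)\Big].
\]
Hence $u(t)=1-\E\e^{-I}$. Separating the terms with $x\in\cC$ and $w=0$, write
\[
\Pi=\rho_0|\cC|\,\delta_{u(t)}+\Pi_1,\qquad I=I_0+I_1,\qquad I_0=\rho_0|\cC|\,u(t).
\]
Criticality says that $\E I_0=u(t)$. Therefore
\begin{equation}\label{e:I1}
\E\big[\e^{-I_0}(1-\e^{-I_1})\big]=u(t)-\E[1-\e^{-I_0}]\le\tfrac12\E I_0^2\le Cu(t)^2.
\end{equation}
For $s>0$ we have $I_1\ge\rho(1-p_0)G(s)u(t+s)$. Also $\E\e^{-I_0}\ge\e^{-1}$ by Jensen's inequality. So \eqref{e:I1} yields
\begin{equation}\label{e:square}
G(s)\,u(t+s)\le Cu(t)^2.
\end{equation}

\subsection{Concentration}
The next proposition says that almost all the randomness of $\tau(K)$ arises early.

\begin{proposition}\label{p:conc}
Let $\ve_M=G^{-1}(M^{-1/4})$. For all large integers $M$ and all $K\ge M^2$ there is a constant $q_{K,M}$ with
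\[
\P\big(|\tau(K)-\tau(M)-q_{K,M}|>9\ve_M\big)\le CM^{-1/6}.
\]
Consequently $\tau(K)-\operatorname{median}(\tau(K))$ is tight. If $a=0$, then $\tau(K)-b_K$ converges in probability for suitable constants $b_K$.
\end{proposition}
\begin{proof}
Put marks on the vertices of $\cG$ at rate $1/K$. Let $T^*$ be the distance to the nearest mark, and let $q(y)=\min\{t:\P(T^*\le t)\ge y\}$. Applying \eqref{e:square} to the functions $\theta=K^{-1}\mathbf 1_{[0,t+s]}$ gives
\[
G(s)\,\P(T^*\le t)\le C\,\P(T^*\le t+s)^2.
\]
Take $t=q(y)$ and $s=G^{-1}(y^{1/2})$. For small $y$, uniformly in $K$, we get $q(y^{4/5})\le q(y)+G^{-1}(y^{1/2})$. Seven iterations from $y=M^{-2}$ show that
\begin{equation}\label{e:quant}
q(M^{-1/2})\le q(M^{-2})+7\ve_M.
\end{equation}

Given $\cF_M$, the component of each $z\in\partial A_M$ in $\cG\setminus A_M$ can be realised as a subgraph of a fresh copy of $\cG$ rooted at $z$. Each such $z$ is at distance at least $\tau(M)$ from $o$. A union bound gives
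\[
\P\big(T^*<\tau(M)+q(M^{-2})\big)\le M/K+M^{-2}\,\E|\partial A_M|\le C/M.
\]
In the other direction, Lemma \ref{l:fast}(i) gives $|\cS_{\ve_M}(M)|\ge cM^{3/4}$ with probability $1-O(M^{-1/2})$. Each vertex of this set has a Poisson$(\rho_0)$ number of unrevealed zero-weight shortcuts, which lead to independent copies of $\cG$. Thus
\[
\P\big(T^*>\tau(M)+\ve_M+q(M^{-1/2})\big)\le CM^{-1/2}+\exp(-cM^{1/4}).
\]

Finally, $\tau(K^{3/4})\le T^*\le\tau(K^{4/3})$ with probability $1-O(K^{-1/4})$. By Lemma \ref{l:fast}(i), both ends are within $\ve_M$ of $\tau(K)$ with probability $1-O(M^{-1/6})$. Together with \eqref{e:quant}, this proves the estimate with $q_{K,M}=q(M^{-2})$. Tightness follows by fixing a large $M$.

If $a=0$, then $\ve_M\to0$. Choose $M_j$ with $M_{j+1}\ge M_j^2$ and $\sum_j(\ve_{M_j}+M_j^{-1/6})<\infty$. Let $b_j'=\sum_{i<j}q_{M_{i+1},M_i}$. By the Borel--Cantelli lemma, $\tau(M_j)-b_j'$ converges a.s. Now take $b_K=b_j'+q_{K,M_j}$ for $M_{j+1}\le K<M_{j+2}$.
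\end{proof}

\subsection{Proof of Theorems \ref{t:tight} and \ref{t:crit}, apart from the gap case}\label{ss:transfer}
Put
\[
\omega=\exp\{(\log\log n)^2\},\qquad\delta_n=G^{-1}(1/\omega).
\]
Then $\omega=n^{o(1)}$, $\omega$ exceeds every power of $\log n$ for large $n$, and $\delta_n\downarrow a$. We claim that w.h.p.
\begin{align}
\tau(M^2/\omega^3)&\le\tau(M)+\delta_n,\label{e:D1}\\
\tau(M^2\omega)&\ge\tau(M)+a.\label{e:D2}
\end{align}
Here the claim is for $\tau\in\{\tau_n^U,\tau_n^V\}$ and all real $1\le M\le n^{1/3}$, and also for $\tau\in\{\tau^U,\tau^V\}$ and all $1\le M\le n$.

The first bound is trivial for $M\le\omega^3$. For dyadic $M\ge\omega^3/2$, apply Lemma \ref{l:fast}(i) with $K=\lceil4M^2/\omega^3\rceil$. Its conditions hold, and the error probability is $O(1/\omega)$. For the second bound, apply Lemma \ref{l:slow} with dyadic $M$, $K=\lfloor M^2\omega/4\rfloor$ and $\delta=a$. The error probability is $O(\omega^{-1/2})$. A union bound over the $O(\log n)$ dyadic values, and monotonicity, prove the claim.

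Similarly, apply Lemma \ref{l:fast}(i) with $K=M=M_1$ and Lemma \ref{l:connect} to dyadic pairs $M_1,M_2$. This shows that w.h.p.
\begin{equation}\label{e:upper}
\cP_n\le\tau_n^U(M_1)+\delta_n+\tau_n^V(M_2)
\end{equation}
for all $M_1,M_2\in[n^{1/4},n^{2/3}]$ with $M_1M_2\ge n\omega^2$.

Take $M_1=M_2=n^{3/5}$. A bounded number of applications of \eqref{e:D1} leads from $K_n$ to $n^{3/5}$ in $\NW$, and from $K_n$ to $n$ in $\cG$. With Lemma \ref{l:couple} and \eqref{e:lower}, we obtain that w.h.p.
\begin{equation}\label{e:sum}
|\cP_n-\tau^U(n)-\tau^V(n)|\le C\delta_n,\qquad|\Psi_n-\tau^U(n)-\tau^V(n)|\le C\delta_n.
\end{equation}
Since $\delta_n$ is bounded, Propositions \ref{p:first} and \ref{p:conc} give tightness and the second statement of Theorem \ref{t:crit}(iii). If $a=0$, then $\delta_n\to0$, and they give all the other statements of Theorem \ref{t:crit} as well. Tightness for $m_0\ne1$ follows from Theorems \ref{t:sub} and \ref{t:super}, so Theorem \ref{t:tight} is proved. \qed

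\section{The critical regime with a gap}\label{s:gap}

It remains to prove Theorem \ref{t:crit}(i) for $a>0$. In this case $\tau(\infty)=\infty$ by Proposition \ref{p:first}. Define
\[
\Psi_n(\Gamma_1,\Gamma_2)=a+\min_{n^{1/3}\le M\le n^{2/3}}\big\{\tau^U(\Gamma_1M)+\tau^V(\Gamma_2n/M)\big\},
\]
and, for a constant $C_0$, let $\Psi_n^\pm=\Psi_n(\omega^{\pm C_0},\omega^{\pm C_0})$. We first trap $\cP_n$ between $\Psi_n^-$ and $\Psi_n^+$. We then show that these two variables are close.

\subsection{Upper and lower bounds}

\begin{lemma}\label{l:sep}
W.h.p., for all $s,t\le\log n$ with $N_n^U(s)N_n^V(t)\le n/\omega$, no edge joins the ball of radius $s$ around $U$ to the ball of radius $t$ around $V$.
\end{lemma}
\begin{proof}
Fix dyadic $M_1,M_2$ with $M_1M_2\le4n/\omega$. Explore $M_1$ vertices from $U$, and let $A^+=A_{M_1}\cup\partial A_{M_1}$. Suppose that the exploration from $V$ enters $A^+$ within $M_2$ steps and by time $\log n$. On $\cE$, the path to its first vertex in $A^+$ ends with fewer than $R$ lattice edges. So either $V$, or the far end of a shortcut newly revealed at an earlier vertex, lies within lattice distance $R$ of $A^+$. This has probability at most $CR^dM_2\,\E|A^+|/n\le CR^d/\omega$. Sum over the $O(R)$ dyadic pairs.
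\end{proof}

\begin{proposition}\label{p:sandwich}
If $C_0$ is large enough, then w.h.p.\ $\Psi_n^--o(1)\le\cP_n\le\Psi_n^++o(1)$.
\end{proposition}
\begin{proof}
We first compare $\tau_n^U$ with $\tau^U$; the same comparison holds for $V$. Fix $j$ with $2^{-j}<1/(d+3)$. For $n^{1/4}\le M\le n^{2/3}/\omega^3$, descend $j$ times using \eqref{e:D1} in $\NW$. This leads to a size $M'\le M^{2^{-j}}\omega^3\le K_n$, at which the two functions agree. Then ascend $j$ times using \eqref{e:D2} in $\cG^U$. We get
\begin{equation}\label{e:comp1}
\tau_n^U(M)\le\tau^U(M\omega^{C})+j(\delta_n-a).
\end{equation}
Descending by \eqref{e:D2} and ascending by \eqref{e:D1} gives, for $n^{1/4}\le M\le n^{2/3}$,
\begin{equation}\label{e:comp2}
\tau_n^U(M)\ge\tau^U(M/\omega^{C})-j(\delta_n-a).
\end{equation}

\emph{Upper bound.} Let $M$ attain the minimum in $\Psi_n^+$. By symmetry assume $M\ge\sqrt n$. Apply \eqref{e:upper} with $M_1=M/\omega^3$ and $M_2=\omega^5n/M$, and then apply \eqref{e:comp1}.

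\emph{Lower bound.} By \eqref{e:sum} and Proposition \ref{p:first}, w.h.p.\ $\cP_n\le\log n$. Let $U=z_0,\dots,z_J=V$ be a least-weight path. Let $s_l$ and $t_l=\cP_n-s_l$ be the distances of $z_l$ from $U$ and $V$. Put $x_l=N_n^U(s_l)$ and $y_l=N_n^V(t_l)$. By Lemma \ref{l:sep},
\[
x_{l-1}\,y_l>n/\omega\qquad(1\le l\le J).
\]
Also $x_0,y_J<n^{1/3}$ w.h.p., by Lemma \ref{l:couple}.

Let $i$ be the first index with $x_i\ge n^{1/3}$, and $i'$ the last with $y_{i'}\ge n^{1/3}$. The displayed inequality shows that both exist and that $y_i,x_{i'}>n^{2/3}/\omega$. In particular $i\le i'$.

Suppose some edge $z_{l-1}z_l$ with $i<l\le i'$ has positive weight. This weight is at least $a$, so
\[
\cP_n\ge\tau_n^U(x_{l-1})+a+\tau_n^V(y_l).
\]
If there is no such edge, then $s_i=s_{i'}$, and \eqref{e:D2} gives
\[
\cP_n\ge\tau_n^U(n^{2/3}/\omega)+\tau_n^V(n^{2/3}/\omega)\ge\tau_n^U(n^{1/3}/\omega)+a+\tau_n^V(n^{2/3}/\omega).
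\]
In both cases $\cP_n\ge a+\tau_n^U(M_1)+\tau_n^V(M_2)$ for some $M_1,M_2\ge n^{1/3}/\omega$ with $M_1M_2\ge n/\omega^2$. Put $M=\min(\omega M_1,n^{2/3})$. Then $M_1\ge M/\omega$ and $M_2\ge n/(M\omega)$, and \eqref{e:comp2} completes the proof.
\end{proof}

\subsection{Anti-concentration}
Put $L(y)=\log(\e/y)$. We show that, in the setting of Section \ref{ss:marks}, it is unlikely that there is exactly one mark.

\begin{lemma}\label{l:anti}
For every $\ve>0$ there is $\kappa\in(0,1]$ with the following property. Let $\theta:[0,\infty)\to[0,1]$ be non-increasing, with bounded support and $\theta(0)>0$, and let $Q=\sum_{z\in\cG}\theta(\cP(o,z))$. If $\E\e^{-Q}\ge\ve$, then
\[
\E[Q\e^{-Q}]\le L(\theta(0))^{-\kappa}.
\]
\end{lemma}
\begin{proof}
We use the notation of Section \ref{ss:marks}. Constants may now depend on $\ve$, but not on $\theta$.

\emph{Step 1: decay.} At $t=0$ we have $\E\e^{-I}=\E\e^{-Q}\ge\ve$ and
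\[
I\ge\rho\,\P(X\le s)\,u(2s)\,\#\{x:D(0,x)\le s\}.
\]
The last factor tends to infinity a.s.\ as $s\to\infty$. So $u(s)\to0$, uniformly over the admissible $\theta$. Fix $s_0$ with $G(s_0)\ge1/2$. Once $u(t)$ is small enough, \eqref{e:square} gives $u(t+s_0)\le\e^{-s_0}u(t)$. Since also $u\ge1-\e^{-\theta}\ge\theta/2$, we obtain $u(t)+\theta(t)\le C\e^{-t}$. Consequently, for all $t\ge0$,
\begin{equation}\label{e:third}
\E\int y^{1/3}\,\Pi(\rd y)\le C\chi(1/3)<\infty.
\end{equation}

\emph{Step 2: a supersolution.} Let $\psi(y)=yL(y)^\kappa$, with $\psi(0)=0$. We claim that for small $\kappa$ and all $t\ge0$,
\begin{equation}\label{e:super}
\E\Big[\e^{-I}\int\psi\,\rd\Pi\Big]\le\psi(u),\qquad u=u(t).
\end{equation}
We may assume $u>0$, since otherwise $I=0$. By concavity, $L(y)^\kappa\le L(u)^\kappa(1+\kappa L(y)/L(u))$. We use this only on $\Pi_1$, as the rest of $\Pi$ sits at $y=u$. The left side of \eqref{e:super} is then at most
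\[
L(u)^\kappa\Big\{\E[I\e^{-I}]+\frac\kappa{L(u)}\,\E\Big[\e^{-I}\int yL(y)\,\Pi_1(\rd y)\Big]\Big\}.
\]
Since $I\ge\rho_0u$, we have
\[
u-\E[I\e^{-I}]=\E[1-(1+I)\e^{-I}]\ge cu^2.
\]
For $y\ge u^6$ we have $L(y)\le6L(u)$. Moreover $\E[\e^{-I}I_1]\le Cu^2$, by \eqref{e:I1} and $I_1\e^{-I_1}\le1-\e^{-I_1}$. For $y<u^6$ we have $yL(y)\le Cy^{2/3}\le Cu^2y^{1/3}$, and we use \eqref{e:third}. The expression in braces is thus at most $u-cu^2+C\kappa u^2$. This proves \eqref{e:super} for $\kappa\le c/C$.

\emph{Step 3: induction.} Let $w_j(t)$ be the probability that there is exactly one mark and that at most $j$ shortcuts separate it from the root copy. Put $w_{-1}=0$. By the Poisson description in Section \ref{ss:marks},
\[
w_j(t)=\E\Big[\e^{-I}\sum_x\Big(\theta(t+D(0,x))+\rho\int w_{j-1}(t+D(0,x)+w)\,F(\rd w)\Big)\Big].
\]
We have $\theta(s)\le L(\theta(0))^{-\kappa}\psi(\theta(s))$ for all $s$. So \eqref{e:super} and induction give $w_j(t)\le L(\theta(0))^{-\kappa}\psi(u(t))$. Finally $\psi\le1$, and $w_j(0)$ increases to $\E[Q\e^{-Q}]$.
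\end{proof}

\subsection{Proof of Theorem \ref{t:crit}(i) for $a>0$}
Since $\Psi_n^-\le\Psi_n\le\Psi_n^+$, Proposition \ref{p:sandwich} reduces the claim to
\begin{equation}\label{e:stable}
\Psi_n^+-\Psi_n^-\toP0.
\end{equation}
We change one argument of $\Psi_n(\cdot,\cdot)$ at a time. Fix $t$ and $\Gamma_2$, and condition on $\cG^V$. For $M\in[n^{1/3},n^{2/3}]$ let $\bar s(M)=t-a-\tau^V(\Gamma_2n/M)$. Define
\[
\theta(s)=\sup\{1/M:\bar s(M)\ge s\},\qquad Q=\sum_{z\in\cG^U}\theta(\cP(o,z)),
\]
where $\sup\varnothing=0$. The function $\theta$ is non-increasing, has bounded support, and takes values in $\{0\}\cup[n^{-2/3},n^{-1/3}]$.

If $\Psi_n(\Gamma,\Gamma_2)\le t$, then $N^U(\bar s(M))\ge\Gamma M$ for some $M$, and so $Q\ge\Gamma$. If $\Psi_n(\Gamma,\Gamma_2)>t$, then $N^U(s)\theta(s)\le\Gamma$ for all $s$. In that case $\theta(\tau^U(i))$ is at most $\Gamma/i$ and vanishes for $i>\Gamma n^{2/3}$, so $Q\le\Gamma(1+\log(\Gamma n))$. Therefore, for large $n$,
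\begin{equation}\label{e:window}
\big\{\Psi_n(\omega^{-C_0},\Gamma_2)\le t<\Psi_n(\omega^{C_0},\Gamma_2)\big\}\subset\big\{\omega^{-C_0}\le Q\le\omega^{C_0+1}\big\}.
\end{equation}

We may assume $\theta(0)>0$, since otherwise $Q=0$. Let $f(y)=\E[\exp(-\e^yQ)\mid\cG^V]$ and $y_n=(C_0+2)\log\omega$. The conditional probability of the right side of \eqref{e:window} is at most $2(f(-y_n)-f(y_n))$. For $|y|\le y_n$ we have $\e^y\theta\le n^{-1/4}$. Lemma \ref{l:anti}, applied to $\e^y\theta$, shows that $-f'(y)\le(\frac14\log n)^{-\kappa}$ whenever $f(y)\ge\ve$. Hence
\[
f(-y_n)-f(y_n)\le\ve+2y_n\big(\tfrac14\log n\big)^{-\kappa}=\ve+o(1).
\]
As $\ve$ is arbitrary, the event in \eqref{e:window} has probability $o(1)$, uniformly in $t$ and $\Gamma_2$. Exchanging the roles of $U$ and $V$ treats the second argument. We conclude that
\[
\sup_t\P(\Psi_n^-\le t<\Psi_n^+)\to0.
\]
By \eqref{e:D1}, both $\Psi_n^\pm$ are w.h.p.\ within a constant of $\tau^U(n)+\tau^V(n)$. By Proposition \ref{p:conc}, they are therefore tight around a common deterministic sequence. Covering a bounded window around this sequence by a grid of small mesh gives \eqref{e:stable}. This completes the proof of Theorem \ref{t:crit}. \qed

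\end{document}
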